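\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sN}{{}^*\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}

\title{On the existence of bad and very bad cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperfinite time lines, cuts, Loeb measure, meager sets, invariant types}

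\begin{document}

\begin{abstract}
Every additive cut $U$ in a hyperfinite time line induces a notion of Baire category. Keisler and Leth called $U$ bad if no $U$-meager set has Loeb measure one, and very bad if all $U$-meager sets are null, and they asked whether such cuts exist. Jin proved that the $\aleph_1$-isomorphism property yields bad cuts and excludes very bad ones. We settle both questions without this assumption. In $\ZFC$, we construct arbitrarily saturated nonstandard universes without bad cuts, and we show that no $\omega_1$-saturated universe contains a very bad cut. We also show that the existence of an ultrapower over $\omega$ without bad cuts is independent of $\ZFC$.
\end{abstract}

\maketitle

\section{Introduction}

Given an infinite hyperinteger $H$ in a nonstandard universe, the corresponding \emph{hyperfinite time line} is the set $\HH=\{0,\ldots,H-1\}$, equipped with the Loeb measure obtained from its normalized counting measure (see \cite{Loeb}). A basic property of the unit interval is that measure and category are orthogonal on it: some meager set has Lebesgue measure one. In \cite{KL}, Keisler and Leth introduced a family of topologies on $\HH$, one for each notion of negligible distance, and studied which properties of the meager ideal carry over to them. This work was continued by \v{Z}ivaljevi\'c \cite{Ziv} and Jin \cite{Jin92,Jin97}, and one of its problems led to Jin's sumset theorem \cite{Jin02}. The present paper deals with the questions of Keisler and Leth about orthogonality.

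We use nonstandard universes in the sense of \cite[Section 4.4]{CK} and always assume that they are $\omega_1$-saturated. We write $|A|$ for the internal cardinality of a hyperfinite set $A$ and $\card(A)$ for the external cardinality of a set $A$. A \emph{cut} in $\HH$ is an initial segment $U$ of $\sN$ that includes $\N$, is closed under addition and does not contain $H$. A set $O\subseteq\HH$ is \emph{$U$-open} if for every $x\in O$, there is $y\in\sN\setminus U$ with $[x-y,x+y]\cap\HH\subseteq O$. Call an interval \emph{long} if its length is not in $U$. Every non-empty $U$-open set contains a long interval, and every long interval in $\HH$ has non-empty interior. Hence a set $X\subseteq\HH$ is \emph{$U$-nowhere dense} if and only if every long interval has a long subinterval disjoint from $X$. Countable unions of such sets are called \emph{$U$-meager}.

The cut $U$ is \emph{good} if some $U$-meager set has Loeb measure one, and \emph{bad} otherwise. It is \emph{very bad} if every $U$-meager set has Loeb measure zero. Keisler and Leth showed that many cuts are good, including all cuts of countable cofinality or coinitiality, and asked whether bad and very bad cuts exist. In \cite{Jin92}, Jin constructed, in $\ZFC$, a nonstandard universe that contains bad cuts. In \cite{Jin97}, he proved that in every universe with Henson's $\aleph_1$-isomorphism property \cite{Henson}, bad cuts exist and none of them is very bad. To our knowledge, these are the strongest previous results. They leave open whether every universe contains a bad cut and whether some universe contains a very bad cut. We answer both questions negatively.

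\subsection{Universes without bad cuts}

Our first result shows that no amount of saturation produces a bad cut. It needs no assumptions beyond $\ZFC$.

\begin{theorem}\label{thm:nobad}
For every uncountable cardinal $\kappa$, there is a $\kappa$-saturated nonstandard universe, over any given superstructure, in which every cut in every hyperfinite time line is good.
\end{theorem}

The universe is the union of an elementary chain along which certain gaps in the hyperintegers are never filled. This way of controlling the gaps of the union goes back to Shelah \cite{Sh73} and to Keisler and Schmerl \cite{KS}. The new point is that, without filling these gaps, we can put all hyperintegers of each model of the chain into a hyperfinite set of very small infinite size. The resulting covering property is analogous to the flexibility of ultrafilters studied by Malliaris \cite{Mal}.

\subsection{Ultrapowers without bad cuts}

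The most familiar nonstandard universes are the bounded ultrapowers by non-principal ultrafilters on $\omega$. We call them \emph{ultrapowers over $\omega$}. Under $\CH$, all of them contain bad cuts (see Proposition \ref{prop:CH}). The situation changes when Cohen reals are added.

\begin{theorem}\label{thm:cohen}
After adding $\aleph_2$ Cohen reals to a model of $\CH$, there is an ultrapower over $\omega$ in which every cut in every hyperfinite time line is good.
\end{theorem}

\begin{corollary}
The statement that every ultrapower over $\omega$ contains a bad cut is independent of $\ZFC$. \qed
\end{corollary}

\subsection{Bad cuts are not very bad}

Our last result shows that bad cuts always admit nowhere dense sets that are large in the sense of outer measure.

\begin{theorem}\label{thm:outer}
If $U$ is a bad cut in a hyperfinite time line $\HH$, then $\HH$ can be partitioned into $U$-nowhere dense sets of outer Loeb measure one.
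\end{theorem}

Since good cuts are clearly not very bad, we obtain the following.

\begin{corollary}
No $\omega_1$-saturated nonstandard universe contains a very bad cut. \qed
\end{corollary}

\section{Sparse sets}\label{sec:sparse}

A \emph{gap} in a linear order is a partition $(I,J)$ of the order into non-empty sets such that $I<J$, the set $I$ has no largest element and $J$ has no least element. It is a \emph{$(\rho,\rho)$-gap} if the cofinality of $I$ and the coinitiality of $J$ are both equal to $\rho$. An element $e$ of a larger linear order \emph{fills} the gap if $I<e<J$.

Let $U$ be a cut in $\HH$ and set $h=\lfloor\log_2H\rfloor$. The sets
$$I=\{p\in\sN\mid 2^p\in U\}\quad\text{and}\quad J=\sN\setminus I$$
form a gap in $\sN$ with $h\in J$, because $U$ is closed under doubling. We call it the \emph{gap of $U$}. Conversely, every gap $(I,J)$ in $\sN$ with $h\in J$ is the gap of a cut in $\HH$. An interval of the form $[j2^q,(j+1)2^q)$ is called a \emph{$q$-block}. Every long interval includes a long block. Thus a set $X\subseteq\HH$ is $U$-nowhere dense if and only if for all $q\in J$, every $q$-block includes an $r$-block disjoint from $X$ with $r\in J$.

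\begin{definition}
Let $Z=\{z_0<\cdots<z_m\}$ be a hyperfinite subset of $\sN$.
\begin{enumerate}
\item The \emph{weight} of $Z$ is $w(Z)=\sum_{i<m}2^{-(z_{i+1}-z_i)}$. The set $Z$ is \emph{sparse} if its weight is finite.
\item The set $Z$ \emph{crosses} a gap $(I,J)$ if $Z\cap[p,q]\neq\emptyset$ for all $p\in I$ and $q\in J$.
\end{enumerate}
\end{definition}

If $Z$ crosses $(I,J)$, then $Z\cap I$ is cofinal in $I$. Otherwise, for some $p\in I$, the least $q\geq p$ in $Z$ would lie in $J$, and $Z$ would miss $[p,q-1]$. Similarly, $Z\cap J$ is coinitial in $J$. Each of these two properties in turn implies that $Z$ crosses the gap.

The next lemma is a logarithmic form of the characterization of good cuts due to Keisler and Leth \cite{KL}. We include a proof for completeness.

\begin{lemma}\label{lem:criterion}
A cut $U$ in $\HH$ is good if and only if some sparse set crosses the gap of $U$.
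\end{lemma}

\begin{proof}
Let $(I,J)$ be the gap of $U$. First, assume that a sparse set $Z=\{z_0<\cdots<z_m\}$ crosses it. We may assume that $Z\subseteq[0,h]$. Given $0<k<\omega$, let $Z_k$ consist of all $z_i$ such that $k$ divides $i$. Then $Z_k$ crosses the gap, because each interval $[p,q]$ with $p\in I$ and $q\in J$ contains infinitely many consecutive elements of $Z$. Since $z_{i+k}-z_i\geq(z_{i+1}-z_i)+k-1$, we have $w(Z_k)\leq 2^{1-k}w(Z)$.

Let $A_k$ be the internal set of all $x\in\HH$ such that for all consecutive elements $z<z'$ of $Z_k$, some binary digit of $x$ with position in $[z,z')$ is non-zero. The pair $z<z'$ excludes at most $2^z\lceil H/2^{z'}\rceil\leq 2H\cdot2^{z-z'}$ points, and therefore
$$|\HH\setminus A_k|\leq 2^{2-k}w(Z)\cdot H.$$
Given $q\in J$, pick consecutive elements $z<z'\leq q$ of $Z_k$ with $z\in J$. Then the first $z$-block in any $q$-block is disjoint from $A_k$. Hence each $A_k$ is $U$-nowhere dense, and $\bigcup_kA_k$ is a $U$-meager set of measure one.

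Now, assume that $\bigcup_{n<\omega}X_n$ has measure one, where each $X_n$ is $U$-nowhere dense. Pick an internal subset $A$ of this union that has positive measure.

\begin{claim*}
The set $A$ is $U$-nowhere dense.
\end{claim*}

\begin{proof}[Proof of the Claim]
Otherwise, $A$ meets every long subinterval of some long interval $Q_0$. Choose long intervals $Q_{n+1}\subseteq Q_n\setminus X_n$ for all $n<\omega$. By $\omega_1$-saturation, some element of $A$ lies in all $Q_n$. This element belongs to no $X_n$, a contradiction.
\end{proof}

Given $q\in\sN$, let $r(q)$ be the largest $r<q$ such that every $q$-block includes an $r$-block disjoint from $A$, if there is such an $r$. If $q\in J$, then for each of the hyperfinitely many $q$-blocks that meet $A$, the largest $r$ that works for this block lies in $J$. The least of these numbers is $r(q)$, so $r(q)$ is defined and lies in $J$.

Define an internal sequence $q_0>\cdots>q_m$ by setting $q_0=h+1$ and $q_{i+1}=r(q_i)$ for as long as possible. If $q\in J$ and $q\leq q_0$, then the least $q_i\geq q$ satisfies $i<m$ and $q>q_{i+1}\in J$. Thus $Z=\{q_i\mid i\leq m\}$ crosses the gap. Let $Y_i$ be the union of all $q_i$-blocks that meet $A$. For $i<m$, we have
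$$2^{q_{i+1}-q_i}|A|\leq 2^{q_{i+1}-q_i}|Y_i|\leq|Y_i|-|Y_{i+1}|.$$
Summing over $i$, we get $w(Z)\leq|Y_0|/|A|\leq 2H/|A|$, and hence $Z$ is sparse.
\end{proof}

The following condition for the absence of bad cuts is used in the proofs of both Theorem \ref{thm:nobad} and Theorem \ref{thm:cohen}.

\begin{lemma}\label{lem:sufficient}
Assume that the following statements hold for a nonstandard universe and an infinite cardinal $\rho$:
\begin{enumerate}
\item For every gap $(I,J)$ in $\sN$, either $I$ has cofinality at most $\rho$ or $J$ has coinitiality at most $\rho$.
\item For every $A\subseteq\sN$ with $\card(A)\leq\rho$, there is a hyperfinite set $Y$ with $A\subseteq Y\subseteq\sN$ and $|Y|\leq n$ for all infinite $n\in A$.
\end{enumerate}
Then every cut in every hyperfinite time line is good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:criterion}, it suffices to show that every gap $(I,J)$ in $\sN$ is crossed by a sparse set. By (1), there is an infinite regular cardinal $\theta\leq\rho$ and a sequence $\langle a_\xi\mid\xi<\theta\rangle$ that is either strictly increasing and cofinal in $I$, or strictly decreasing and coinitial in $J$.

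First, assume that $\theta=\omega$. After thinning out, we have $|a_{n+1}-a_n|>n$ for all $n<\omega$. By $\omega_1$-saturation and overspill, the sequence extends to a strictly monotone hyperfinite sequence with the same property. Its range crosses the gap and has weight at most $1$.

Now, assume that $\theta$ is uncountable. Replacing $a_\xi$ by $a_{\omega\cdot\xi}$, we may assume that all distances between distinct terms are infinite. Apply (2) to the set consisting of the terms and these distances. We obtain a hyperfinite set $Y$ that contains all $a_\xi$ such that $d=|Y|$ satisfies $d\leq|a_\xi-a_\eta|$ for all $\xi\neq\eta$. Let $Z$ be maximal among the internal subsets of $Y$ whose distinct elements have distance at least $d$. Then $w(Z)\leq d\cdot2^{-d}\leq1$. By maximality, for each $\xi<\theta$, some element of $Z$ has distance less than $d$ from $a_{\xi+1}$, and therefore lies between $a_\xi$ and $a_{\xi+2}$. Hence $Z$ crosses the gap.
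\end{proof}

We end this section with the routine diagonalization that yields bad cuts in small universes (compare \cite{KL,Jin92}). Under $\CH$, it applies to all ultrapowers over $\omega$.

\begin{proposition}\label{prop:CH}
If $\card(\sN)=\aleph_1$, then every hyperfinite time line contains a bad cut.
\end{proposition}

\begin{proof}
Let $\sN=\{m_\xi\mid\xi<\omega_1\}$. Using $\omega_1$-saturation at limit stages, choose intervals $[p_\xi,q_\xi]\subseteq[0,h]$ of infinite length such that the $p_\xi$ strictly increase, the $q_\xi$ strictly decrease, $m_\xi\notin[p_{\xi+1},q_{\xi+1}]$, and $q_{\xi+1}-p_{\xi+1}<m_\xi$ whenever $m_\xi$ is infinite. These intervals determine the gap of a cut in $\HH$.

Assume that a sparse set $Z$ crosses this gap. For each $n<\omega$, only finitely many pairs of consecutive elements of $Z$ have distance $n$. Hence there is $\xi<\omega_1$ such that the least distance $d$ between distinct elements of $Z\cap[p_\xi,q_\xi]$ is infinite. Pick $\eta>\xi$ with $q_\eta-p_\eta<d$. Then $[p_\eta,q_\eta]$ contains at most one element of $Z$, a contradiction. By Lemma \ref{lem:criterion}, the cut is bad.
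\end{proof}

\section{Extensions that preserve gaps}\label{sec:extensions}

In this section, we prove Theorem \ref{thm:nobad}. Fix an uncountable regular cardinal $\rho$ and a structure $\fA$ in a countable language whose relations include a well-ordering of its domain, the set $\N$ and the graphs of addition and multiplication on $\N$. A \emph{model} will mean a model of the complete theory of $\fA$. This theory has definable Skolem functions. Given $m\in\N$, we let $s(m)$ denote the set of positions of the non-zero binary digits of $m$. The relation $a\in s(m)$ and the function $m\mapsto|s(m)|$ are definable in $\fA$.

\begin{definition}
Let $M\prec M'$ be models.
\begin{enumerate}
\item We write $M\sqsubseteq M'$ if no element of $\N^{M'}$ fills a $(\rho,\rho)$-gap in $\N^M$.
\item An element $c$ of $\N^{M'}$ \emph{covers} $M$ if, in $M'$, we have $a\in s(c)$ for all $a\in\N^M$ and $|s(c)|\leq n$ for all infinite $n\in\N^M$.
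\end{enumerate}
\end{definition}

If $M\sqsubseteq M'$ and $(I,J)$ is a $(\rho,\rho)$-gap in $\N^M$, then the downward closure of $I$ and the upward closure of $J$ form a $(\rho,\rho)$-gap in $\N^{M'}$. Hence $\sqsubseteq$ is transitive. Moreover, the union of a $\sqsubseteq$-chain is a $\sqsubseteq$-extension of each of its members.

Let $\fC$ be a $\rho$-saturated and strongly $\rho$-homogeneous model. Every model has an elementary extension of this kind. Given $B\subseteq\fC$, a subset of $\fC$ or a partial type over $\fC$ is \emph{$B$-invariant} if it is preserved by all automorphisms of $\fC$ that fix $B$ pointwise. The next observation says that an invariant initial segment can be approached from within $B$ on at least one side.

\begin{proposition}\label{prop:invariant}
Let $B\prec\fC$ with $\card(B)<\rho$ and let $L$ be a $B$-invariant initial segment of $\N^\fC$. Then either $L\cap B$ is cofinal in $L$, or $\N^B\setminus L$ is coinitial in $\N^\fC\setminus L$.
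\end{proposition}

\begin{proof}
Otherwise, there are $a\in L$ and $b\in\N^\fC\setminus L$ such that $[a,b]$ contains no element of $B$. Let $S$ be a $B$-definable subset of $\N^\fC$ with $a\in S$. If $S$ is bounded, then its maximum lies in $B$ and is at least $a$, so it is greater than $b$. Thus $S$ contains an element above $b$ in any case. By saturation, some $a'>b$ has the same type over $B$ as $a$. By homogeneity and invariance, we have $a'\in L$, and hence $b\in L$, a contradiction.
\end{proof}

The following lemma is our main tool. It applies to partial types that need not have an invariant completion over any small set. We complete the type in $\rho$ steps and let the set over which it is invariant grow along the way.

\begin{lemma}\label{lem:main}
Let $M\prec\fC$ with $\card(M)\leq\rho$, and let $\pi(z)$ be a consistent partial type over $\fC$ that is $B$-invariant for some $B\subseteq M$ with $\card(B)<\rho$. Then there is a model $M'\sqsupseteq M$ with $\card(M')\leq\rho$ and an element of $M'$ that satisfies all formulas in $\pi$ with parameters in $M$.
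\end{lemma}

\begin{proof}
Let $\langle f_\xi\mid\xi<\rho\rangle$ list all functions from $M$ to $\N^M$ that are definable in $M$ with parameters. We use the same symbols for their interpretations in elementary extensions of $M$. Since $\rho$ is regular and uncountable, there is an increasing chain $\langle B_\xi\mid\xi<\rho\rangle$ of elementary submodels of $M$ of cardinality less than $\rho$ such that $B\subseteq B_0$ and $f_\xi$ is definable over $B_\xi$.

We define an increasing chain $\langle\pi_\xi\mid\xi\leq\rho\rangle$ of consistent partial types over $\fC$ such that $\pi_\xi$ is $B_\xi$-invariant for all $\xi<\rho$. Set $\pi_0=\pi$ and take unions at limit stages. Given $\pi_\xi$, define
$$L_\xi=\{a\in\N^\fC\mid\pi_\xi\cup\{f_\xi(z)\geq a\}\text{ is consistent}\}$$
and
$$\pi_{\xi+1}=\pi_\xi\cup\{f_\xi(z)\geq a\mid a\in L_\xi\}.$$
Then $L_\xi$ is a $B_\xi$-invariant initial segment of $\N^\fC$, and hence $\pi_{\xi+1}$ is $B_\xi$-invariant. It is consistent, because among finitely many of the new formulas, one implies all the others.

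Let $c$ realize $\pi_\rho$ in an elementary extension of $\fC$, and let $M'$ be the definable closure of $M\cup\{c\}$ in this extension. Then $M\prec M'$, $\card(M')\leq\rho$ and $\N^{M'}=\{f_\xi(c)\mid\xi<\rho\}$. By construction, we have
$$L_\xi=\{a\in\N^\fC\mid a\leq f_\xi(c)\}$$
for all $\xi<\rho$. Assume that $f_\xi(c)$ fills a gap $(I,J)$ in $\N^M$. Then $I=L_\xi\cap M$ and $J=\N^M\setminus L_\xi$. By Proposition \ref{prop:invariant}, either $I\cap B_\xi$ is cofinal in $I$ or $J\cap B_\xi$ is coinitial in $J$. Since $\card(B_\xi)<\rho$, this shows that $(I,J)$ is not a $(\rho,\rho)$-gap.
\end{proof}

\begin{corollary}\label{cor:cover}
For every model $M$ with $\card(M)\leq\rho$, there is a model $M'\sqsupseteq M$ with $\card(M')\leq\rho$ that contains an element covering $M$.
\end{corollary}

\begin{proof}
Pick $\fC\succ M$ as above and consider the partial type
$$\{z\in\N\}\cup\{a\in s(z)\mid a\in\N^\fC\}\cup\{|s(z)|\leq n\mid n\in\N^\fC\text{ is infinite}\}.$$
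It is $\emptyset$-invariant, and each of its finite subsets is realized by the code of a finite subset of $\N^\fC$. Hence Lemma \ref{lem:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nobad}]
Let $V(X)$ be a superstructure with $\N\subseteq X$, and let $\fA$ be an expansion of $(V(X),\in)$ of the form considered above. Pick a regular cardinal $\rho\geq\card(V(X))$ with $\rho^\kappa=\rho$, for example $\rho=(2^\sigma)^+$ with $\sigma=\kappa+\card(V(X))$.

We construct a continuous $\sqsubseteq$-chain $\langle M_\alpha\mid\alpha<\rho^+\rangle$ of models of cardinality at most $\rho$ such that $M_0=\fA$ and the following statements hold for all $\alpha<\rho^+$:
\begin{enumerate}
\item[(a)] Every type over a subset of $M_\alpha$ of cardinality less than $\kappa$ is realized in $M_{\alpha+1}$.
\item[(b)] Some element of $M_{\alpha+1}$ covers $M_\alpha$.
\end{enumerate}
There are at most $\rho$ types to consider in (a), and each of them is invariant over its set of parameters. Hence we obtain $M_{\alpha+1}$ from $M_\alpha$ by applying Lemma \ref{lem:main} along a continuous chain of length $\rho$ and then applying Corollary \ref{cor:cover} to the union of this chain.

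Set $M=\bigcup_{\alpha<\rho^+}M_\alpha$. Then $M$ is a $\kappa$-saturated elementary extension of $\fA$ of cardinality at most $\rho^+$.

\begin{claim*}
There are no $(\rho^+,\rho^+)$-gaps in $\N^M$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Assume that $(I,J)$ is such a gap. For each $\alpha<\rho^+$, the set $I\cap M_\alpha$ has a strict upper bound in $I$ and $J\cap M_\alpha$ has a strict lower bound in $J$. Choose a strictly increasing continuous sequence $\langle\alpha_\xi\mid\xi\leq\rho\rangle$ in $\rho^+$ such that $M_{\alpha_{\xi+1}}$ contains such bounds for $\alpha_\xi$, and set $\delta=\alpha_\rho$. Then $(I\cap M_\delta,J\cap M_\delta)$ is a $(\rho,\rho)$-gap in $\N^{M_\delta}$. Any strict upper bound of $I\cap M_\delta$ in $I$ fills this gap, contradicting $M_\delta\sqsubseteq M$.
\end{proof}

By collapsing the part of $M$ that consists of the elements of the sets $V_n(X)^M$ with $n<\omega$, we obtain a $\kappa$-saturated nonstandard universe over $V(X)$ whose hyperintegers are isomorphic to $\N^M$ (see \cite[Section 4.4]{CK}). The claim shows that it satisfies the first assumption of Lemma \ref{lem:sufficient}. Every $A\subseteq\N^M$ with $\card(A)\leq\rho$ is a subset of some $M_\alpha$, and if $c$ covers $M_\alpha$, then the hyperfinite set $s(c)$ witnesses the second assumption for $A$. Therefore all cuts in this universe are good.
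\end{proof}

\section{Ultrapowers in Cohen extensions}

We now turn to Theorem \ref{thm:cohen}. In an ultrapower, every function from $\omega$ to $\omega$ represents a hyperinteger, so we cannot choose which elements to add. Instead, we apply Lemma \ref{lem:main} to the type of a nonstandard forcing condition that decides all new functions at once.

Let $\PP$ denote the set of finite partial functions from $\omega_1\times\omega$ to $\omega$, ordered by reverse inclusion. Given a non-principal ultrafilter $D$ on $\omega$ in a transitive model $W$ of $\ZFC$, we write $N_D$ for the ultrapower $({}^\omega\omega\cap W)/D$. If $D'\supseteq D$ is an ultrafilter in a larger model, then we identify $N_D$ with its canonical image in $N_{D'}$. As before, $c\in N_{D'}$ \emph{covers} $N_D$ if $N_D\subseteq s(c)$ and $|s(c)|\leq n$ for all infinite $n\in N_D$. Given $g,a,b\in{}^\omega\omega$, we set
$$O(g,a,b)=\{n<\omega\mid g(n)\leq a(n)\text{ or }g(n)\geq b(n)\}.$$
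Then $[g]_{D'}$ fails to fill a gap $(I,J)$ in $N_D$ if and only if $O(g,a,b)\in D'$ holds for some $[a]_D\in I$ and $[b]_D\in J$.

\begin{lemma}\label{lem:cohen}
Let $W$ be a transitive model of $\ZFC+\CH$, let $D$ be a non-principal ultrafilter on $\omega$ in $W$, and let $G$ be $\PP$-generic over $W$. Then, in $W[G]$, there is an ultrafilter $D'\supseteq D$ on $\omega$ with the following properties:
\begin{enumerate}
\item Some element of $N_{D'}$ covers $N_D$.
\item No $(\omega_1,\omega_1)$-gap in $N_D$ that belongs to $W$ is filled in $N_{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work in $W$. Let $\fA$ be an expansion of $(H_{\omega_1},\in)$ of the form considered in Section \ref{sec:extensions}, set $\rho=\omega_1$, and let $M=\fA^\omega/D\succ\fA$. Then $\card(M)=\aleph_1$ and $\N^M=N_D$. Let $\nu\in N_D$ be the class of the identity function, so that $[a]_D=a(\nu)$ holds in $M$ for all $a\in{}^\omega\omega$. Pick an $\omega_1$-saturated and strongly $\omega_1$-homogeneous model $\fC\succ M$.

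The partial order $\PP$ is definable in $\fA$, and its antichains are elements of $\fA$. Given $z,p\in\PP$, define
$$z_p=p\cup(z\restriction(\dom z\setminus\dom p)).$$
If $A$ is a maximal antichain and $p\in\PP$, then the set of all $z$ such that $z_p$ extends an element of $A$ is open and dense. Indeed, if $r\supseteq z_p$ extends an element of $A$, then $z'=z\cup(r\restriction(\dom r\setminus\dom p))$ is an extension of $z$ with $z'_p=r$.

Let $\pi(z)$ be the partial type over $\fC$ that expresses the following statements:
\begin{itemize}
\item $z\in\PP$ and $(0,\nu)\in\dom z$.
\item $a\in s(z(0,\nu))$, for each $a\in\N^\fC$.
\item $|s(z(0,\nu))|\leq n$, for each infinite $n\in\N^\fC$.
\item $z_p$ extends an element of $A$, for each $p\in\PP^\fC$ and each $A\in\fC$ that is a maximal antichain in $\PP$ in the sense of $\fC$.
\end{itemize}
This type is $\{\nu\}$-invariant. To realize a finite part of it, we assign the code of a suitable finite set to $(0,\nu)$ and then extend this condition into finitely many dense open sets. By Lemma \ref{lem:main}, there are $M'\sqsupseteq M$ and $q\in M'$ such that $q$ satisfies all formulas in $\pi$ with parameters in $M$.

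By a \emph{name}, we mean a sequence $\dot g=\langle(A_n,v_n)\mid n<\omega\rangle$ such that each $A_n$ is a maximal antichain in $\PP$ and $v_n:A_n\to\omega$. Its evaluation $\dot g^G$ sends $n$ to $v_n(r)$, where $r$ is the unique element of $A_n\cap G$. Names are elements of $\fA$, and every element of ${}^\omega\omega$ in $W[G]$ is the evaluation of a name. Given such a name and $p\in\PP$, the condition $q_p$ extends a unique element $r$ of $A_\nu$ in $M'$, and we define
$$e_p(\dot g)=v_\nu(r)\in\N^{M'}.$$

\begin{claim*}
For every name $\dot g$, the set $\{e_p(\dot g)\mid p\in\PP\}$ is countable.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $S$ be the union of the domains of all conditions in $\bigcup_{n<\omega}A_n$. This set is countable. If $p\restriction S=p'\restriction S$, then for all $z\in\PP$ and $n<\omega$, the conditions $z_p$ and $z_{p'}$ extend the same elements of $A_n$. Since $\fA\prec M'$, it follows that $e_p(\dot g)=e_{p'}(\dot g)$.
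\end{proof}

Now, let $R\subseteq\omega^{k+1}$, let $\dot g_1,\ldots,\dot g_k$ be names, and assume that $p_0\in\PP$ forces $R(n,\dot g_1(n),\ldots,\dot g_k(n))$ for all $n<\omega$. Then, whenever an extension of $p_0$ extends an element of the $n$-th antichain of each of these names, the corresponding values satisfy $R$ together with $n$. This is a first-order statement in $\fA$, and applying it in $M'$ to $\nu$ and $q_p$ shows that
\begin{equation}\label{eq:transfer}
M'\models R(\nu,e_p(\dot g_1),\ldots,e_p(\dot g_k))\quad\text{for all $p\in\PP$ with $p\supseteq p_0$.}
\end{equation}

Next, work in $W[G]$. Pick an ultrafilter $\mathcal F$ on the set $G$ that contains $\{p\in G\mid p\supseteq p_0\}$ for all $p_0\in G$. Given $X\subseteq\omega$ and a name $\dot x$ that evaluates to the characteristic function of $X$, we declare that
$$X\in D'\iff\{p\in G\mid e_p(\dot x)=1\}\in\mathcal F.$$
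By \eqref{eq:transfer} for the equality relation, this does not depend on the choice of $\dot x$. By \eqref{eq:transfer} for the graphs of the Boolean operations on $\{0,1\}$, the set $D'$ is an ultrafilter. Moreover, if $R\subseteq\omega^2$ belongs to $W$ and $\dot g$ is a name, then \eqref{eq:transfer} for the graph of the characteristic function of $R$ yields
\begin{equation}\label{eq:los}
\{n<\omega\mid R(n,\dot g^G(n))\}\in D'\iff\{p\in G\mid M'\models R(\nu,e_p(\dot g))\}\in\mathcal F.
\end{equation}
In particular, we have $D\subseteq D'$, because $M'\models\nu\in X$ holds for all $X\in D$.

Let $\dot c$ be the canonical name for the function $n\mapsto(\bigcup G)(0,n)$. Since $\nu$ is infinite, we have $e_p(\dot c)=q(0,\nu)$ for all $p\in\PP$, and this element covers $M$. For $a\in{}^\omega\omega\cap W$, apply \eqref{eq:los} to the relations $a(n)\in s(m)$ and $|s(m)|\leq a(n)$. It follows that $[\dot c^G]_{D'}$ covers $N_D$.

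Finally, let $(I,J)\in W$ be an $(\omega_1,\omega_1)$-gap in $N_D$ and let $\dot g$ be a name. Since $M\sqsubseteq M'$ holds in $W$, none of the countably many elements $e_p(\dot g)$ fills the gap. Hence there are $[a]_D\in I$ and $[b]_D\in J$ such that for all $p\in\PP$, either $e_p(\dot g)\leq a(\nu)$ or $e_p(\dot g)\geq b(\nu)$. By \eqref{eq:los}, we have $O(\dot g^G,a,b)\in D'$, so $[\dot g^G]_{D'}$ does not fill the gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohen}]
Assume that $\CH$ holds in the ground model $V$, and let $G$ be generic over $V$ for the finite support product of $\omega_2$ copies of $\PP$. This is the forcing that adds $\aleph_2$ Cohen reals. Given $\alpha\leq\omega_2$, let $W_\alpha$ be the extension of $V$ by the first $\alpha$ coordinates of $G$. If $\alpha<\beta<\omega_2$, then $\CH$ holds in $W_\alpha$ and $W_\beta$ is a $\PP$-generic extension of $W_\alpha$. If $\beta\leq\omega_2$ has uncountable cofinality, then every real in $W_\beta$ lies in some $W_\alpha$ with $\alpha<\beta$.

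We construct an increasing sequence $\langle D_\beta\mid\beta<\omega_2\rangle$ such that $D_\beta$ is a non-principal ultrafilter on $\omega$ in $W_\beta$ and, with $N_\beta=N_{D_\beta}$, the following statements hold:
\begin{enumerate}
\item[(a)] If $\alpha<\beta$, then no $(\omega_1,\omega_1)$-gap in $N_\alpha$ that belongs to $W_\alpha$ is filled in $N_\beta$.
\item[(b)] Some element of $N_{\beta+1}$ covers $N_\beta$.
\end{enumerate}
At each stage, we choose the suitable ultrafilter with the least name in a fixed well-ordering from $V$. This ensures that $\langle D_\alpha\mid\alpha<\beta\rangle\in W_\beta$ for all $\beta$. It remains to see that suitable ultrafilters exist.

At a successor stage $\beta+1$, we apply Lemma \ref{lem:cohen} to $D_\beta$. This preserves (a), because every relevant gap from an earlier stage generates an $(\omega_1,\omega_1)$-gap in $N_\beta$ that belongs to $W_\beta$. At stages of cofinality $\omega_1$, we take unions.

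Now, let $\beta$ be the supremum of a strictly increasing sequence $\langle\alpha_k\mid k<\omega\rangle\in V$, and work in $W_\beta$. For each $k<\omega$, let $E_k\supseteq D_{\alpha_k}$ be an ultrafilter given by Lemma \ref{lem:cohen} for the extension $W_\beta$ of $W_{\alpha_k}$. Pick a non-principal ultrafilter $E$ on $\omega$ and define
$$D_\beta=\{X\subseteq\omega\mid\{k<\omega\mid X\in E_k\}\in E\}.$$
This ultrafilter extends all earlier ones. Let $\alpha<\beta$, let $(I,J)\in W_\alpha$ be an $(\omega_1,\omega_1)$-gap in $N_\alpha$ and let $g\in{}^\omega\omega$. As in the successor case, the gap is not filled in $N_{E_k}$ whenever $\alpha_k\geq\alpha$. For each such $k$, pick $[a_k]_{D_\alpha}\in I$ and $[b_k]_{D_\alpha}\in J$ with $O(g,a_k,b_k)\in E_k$. Let $[a]_{D_\alpha}\in I$ lie above all $[a_k]_{D_\alpha}$, and let $[b]_{D_\alpha}\in J$ lie below all $[b_k]_{D_\alpha}$. Then $O(g,a,b)\in E_k$ holds for all but finitely many $k$, and hence $O(g,a,b)\in D_\beta$. This proves (a) and completes the construction.

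In $V[G]$, the set $D=\bigcup_{\beta<\omega_2}D_\beta$ is a non-principal ultrafilter on $\omega$, and $N_D=\bigcup_{\beta<\omega_2}N_\beta$ has cardinality $\aleph_2$.

\begin{claim*}
There are no $(\omega_2,\omega_2)$-gaps in $N_D$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Assume that $\langle a_\xi,b_\xi\mid\xi<\omega_2\rangle$ is a sequence of functions such that the classes $[a_\xi]_D$ strictly increase, the classes $[b_\xi]_D$ strictly decrease, and together they determine a gap in $N_D$. Fix a sequence in $V$ of nice names for these functions. Each of these names involves only countably many coordinates, and each $N_\alpha$ has cardinality $\aleph_1$. A closure argument therefore yields $\delta<\omega_2$ of cofinality $\omega_1$ such that the names with index below $\delta$ involve only coordinates below $\delta$, and every element of $N_\delta=\bigcup_{\alpha<\delta}N_\alpha$ lies below $[a_\xi]_D$ or above $[b_\xi]_D$ for some $\xi<\delta$. Then $\langle a_\xi,b_\xi\mid\xi<\delta\rangle$ belongs to $W_\delta$ and determines an $(\omega_1,\omega_1)$-gap in $N_\delta$. This gap is filled by $[a_\delta]_D$, contradicting (a).
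\end{proof}

The bounded ultrapower by $D$ is $\omega_1$-saturated and its set of hyperintegers is $N_D$. By the claim and (b), it satisfies the assumptions of Lemma \ref{lem:sufficient} with $\rho=\omega_1$. Hence all of its cuts are good.
\end{proof}

\section{Nowhere dense sets of full outer measure}

The $\aleph_1$-isomorphism property, under which Jin excluded very bad cuts, implies that all infinite internal sets have the same external cardinality. This makes Bernstein-style recursions possible. The next lemma will show that enough of this uniformity is always present near a bad cut.

Given a gap $(I,J)$ in $\sN$, we define
$$\Delta=\{q-p\mid p\in I,\ q\in J\}.$$
This is a final segment of $\sN$ that consists of infinite numbers and includes $J$. We have $d\notin\Delta$ if and only if $I+d\subseteq I$, so the complement of $\Delta$ is closed under addition. The lemma only uses that certain simple cuts are good (compare \cite{KL}).

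\begin{lemma}\label{lem:widths}
If $(I,J)$ is the gap of a bad cut in $\HH$ and $h=\lfloor\log_2H\rfloor$, then the following statements hold:
\begin{enumerate}
\item If $\ell\in\Delta$, then $\lfloor\log_2\ell\rfloor\in\Delta$.
\item There is $q\in J$ with $q\leq h$ and $h-q\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, assume that $p\in I$, $p+\ell\in J$ and $d=\lfloor\log_2\ell\rfloor\notin\Delta$. The set $Z=\{p+jd\mid j\in\sN,\ jd\leq\ell\}$ has weight at most $\ell\cdot2^{-d}<2$. If $p\leq p'\in I$, then the interval $[p',p'+d]$ is a subset of $I$ and contains an element of $Z$. Hence $Z$ crosses the gap, contradicting Lemma \ref{lem:criterion}.

Now, assume that (2) fails. The set $Z=\{h-k^2\mid k\in\sN,\ k^2\leq h\}$ has weight less than $1$. Given $q\in J$ with $q\leq h$, set $d=h-q$. Then $d\notin\Delta$ and hence $4d\notin\Delta$. It follows that $4d<h$ and $h-4d\in J$. Pick $k$ with $d\leq k^2\leq4d$. Then $h-k^2$ is an element of $Z\cap J$ that is at most $q$. Thus $Z$ crosses the gap, which is again a contradiction.
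\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Let $(I,J)$ be the gap of the bad cut $U$, and let $\mu$ be the least value of $\card([0,\ell))$ for $\ell\in\Delta$. Pick $\ell_0\in\Delta$ for which this value is attained. Three applications of Lemma \ref{lem:widths}(1) give $\ell_1\in\Delta$ with $2^{2^{2\ell_1}}\leq\ell_0$. Lemma \ref{lem:widths}(2) gives $q_0\in J$ with $h-q_0\in\Delta$. Set
$$\ell=\min\{\ell_1,q_0,h-q_0\}\in\Delta.$$
Pick $p'\in I$ with $p'+\ell\in J$, and define $q=\min\{p'+\ell,q_0\}$ and $p=q-\ell$. Then $p\in I$, $q\in J$ and $q+\ell\leq h$.

Set $K=2^\ell$ and identify $K$ with the interval $[0,K)$. Define internal functions $u,v:\HH\to K$ by
$$u(x)=\lfloor x/2^q\rfloor\bmod K\quad\text{and}\quad v(x)=\lfloor x/2^p\rfloor\bmod K.$$
These functions read the binary digits of $x$ with positions in $[q,q+\ell)$ and $[p,q)$, respectively. Since $2^{q+\ell}\leq H$, each fiber of the map $x\mapsto(u(x),v(x))$ has size at most
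\begin{equation}\label{eq:fiber}
2^p\lceil H/2^{q+\ell}\rceil\leq 2H/K^2.
\end{equation}

Let $\mathcal B$ denote the collection of all internal sets $B\subseteq K\times K$ such that $|B|/K^2$ is not infinitesimal.

\begin{claim*}
There is a function $g:K\to K$ whose graph meets every element of $\mathcal B$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The internal power set of $K\times K$ has internal cardinality $2^{2^{2\ell}}\leq\ell_0$. Hence we can write $\mathcal B=\{B_\xi\mid\xi<\mu\}$. The projection of $B_\xi$ onto the first coordinate has internal cardinality at least $|B_\xi|/K\geq\ell$. Since $\ell\in\Delta$, its external cardinality is at least $\mu$. We can therefore recursively pick pairs $(u_\xi,v_\xi)\in B_\xi$ with pairwise distinct first coordinates. Any function $g:K\to K$ with $g(u_\xi)=v_\xi$ for all $\xi<\mu$ is as required.
\end{proof}

The sets
$$X_j=\{x\in\HH\mid v(x)\equiv g(u(x))+j\pmod K\}$$
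for $j\in K$ form a partition of $\HH$. Fix $j\in K$.

Since $u$ is constant on each $q$-block, the intersection of $X_j$ with a $q$-block is included in a single $p$-block. Every long interval includes an $r$-block with $r\in J$ and $r\leq q$. As $r-1\in J$ and $p\in I$, one of the two halves of this block is a long interval disjoint from $X_j$. Hence $X_j$ is $U$-nowhere dense.

Finally, let $A\subseteq\HH$ be an internal set of positive Loeb measure. By \eqref{eq:fiber}, the set
$$\{(u(x),(v(x)-j)\bmod K)\mid x\in A\}$$
has internal cardinality at least $K^2|A|/(2H)$, so it belongs to $\mathcal B$ and meets the graph of $g$. This means that $A\cap X_j\neq\emptyset$. Every Loeb measurable set of positive measure has an internal subset of positive measure, and we conclude that $X_j$ has outer measure one.
\end{proof}

\section{Open questions}

The universes provided by Theorem \ref{thm:nobad} are unions of long elementary chains, while the ultrapower provided by Theorem \ref{thm:cohen} is obtained by forcing. We do not know whether forcing can be avoided by using larger index sets.

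\begin{question}
Does $\ZFC$ prove that there is a countably incomplete ultrafilter, on some set, whose bounded ultrapower contains no bad cuts?
\end{question}

By Proposition \ref{prop:CH}, an ultrapower over $\omega$ without bad cuts can only exist if $\CH$ fails. The proof of Lemma \ref{lem:cohen} depends on the fact that Cohen conditions can be modified on finitely many coordinates, so it gives no information about other models with a large continuum.

\begin{question}
Does the failure of $\CH$ imply that some ultrapower over $\omega$ contains no bad cuts? Does this conclusion follow from the Proper Forcing Axiom?
\end{question}

\end{document}
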